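\documentclass{amsart}

\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\NK}{\operatorname{NK}}

\begin{document}
\title[Obstructed Kupka Foliations]{Obstructed Foliations with Kupka Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Da Costa, Lizarbe and Pereira conjectured that a codimension one foliation on $\PP^n$ is a smooth point of the space of foliations when its non-Kupka singularities have codimension at least three. We show that this is false in every dimension $n\geq 3$ and every degree $d\geq 7$. More precisely, we determine the germ of the space of foliations at each logarithmic foliation satisfying the hypothesis. It is smooth unless the residues are ``resonant''. In the resonant case it is, up to a smooth factor, the cone over a Segre variety $\PP^1\times\PP^{s-2}$, where $s+1$ is the number of polar components.
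\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
On the complex projective plane every differential $1$-form is integrable, and the foliations of a given degree fill an open set of a projective space. On $\PP^n$, with $n\geq 3$, the condition $\omega\wedge d\omega=0$ is a system of quadratic equations. It defines a scheme $\Fol_d(\PP^n)$, which in general has many irreducible components. One would like to recognize its smooth points by looking at the singularities of the foliation.

The simplest singularities in codimension two are given by
$$
\lambda\, ydx+\mu\, xdy .
$$
When $\lambda=\mu$ the form is closed, and a small perturbation of the first integral $xy$ may destroy the singular locus. When $\lambda\neq\mu$ we have a {\em Kupka point}, and the singular locus persists under integrable perturbations \cite{Kup}. Several stability theorems rest on this phenomenon, see \cite{Gom-L}, \cite{Cal} and \cite{Cuk-P}.

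Da Costa, Lizarbe and Pereira \cite[Conjecture 6.1]{Cos-L-P} proposed a general principle: a foliation whose non-Kupka singularities have codimension at least three should be a smooth point of $\Fol_d(\PP^n)$. In this paper we disprove the conjecture.

The first counterexample is the foliation of degree seven on $\PP^3$ given by the levels of
$$
g=\frac{x_0^6+x_1^6+x_2^6+x_3^6}{x_1x_2^2x_3^3}.
$$
It has only finitely many non-Kupka points. If $\alpha$ and $\beta$ are logarithmic forms with poles on $x_1x_2x_3=0$, then $dg+tg\alpha$ and $dg+t\beta$ are both deformations of the same degree. The two directions can be added at first order, but not at second order, unless $\alpha\wedge\beta=0$. At this point $\Fol_7(\PP^3)$ has dimension $94$, and its tangent space has dimension $95$.

Our main result, Theorem \ref{main}, says that this mechanism accounts for all the failures of the conjecture among logarithmic foliations, and it gives the exact analytic type of the resulting singularities. Their multiplicity is unbounded.

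Let us compare with earlier work. Calvo-Andrade \cite{Cal} proved that logarithmic foliations fill irreducible components of $\Fol_d(\PP^n)$. The closest result to ours is due to Cukierman, Gargiulo Acea and Massri \cite{Cuk-G-M}, who computed the tangent space at a general point of these components and showed that the scheme is smooth there. For the case of two polar components, see \cite{Gom-L} and \cite{Cuk-P-V}. We make no genericity assumption beyond the hypothesis of the conjecture.

The main tool is the classical Gelfand--Leray derivative, that is, the division of $d\eta$ by the closed form defining the foliation, as in the construction of the Gauss--Manin connection \cite{Bri}. The Kupka condition turns it into a diagonalizable endomorphism of the tangent space, and we compute the eigenspaces one at a time.

The paper ends with the examples. A reader who only wants to check that the conjecture fails may read Section \ref{sec:log} and then go to Section \ref{sec:examples}.

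\section{Logarithmic Foliations and Kupka Points}\label{sec:log}
We work over $\C$, and we always assume that $n\geq 3$.

\subsection{The Space of Foliations}
Let $E_d=H^0(\PP^n,\Omega^1_{\PP^n}(d+2))$. Its elements are the $1$-forms on $\C^{n+1}$ that are annihilated by the radial vector field and whose coefficients are homogeneous polynomials of degree $d+1$. The coefficients of $\omega\wedge d\omega$ define a closed subscheme of $\PP(E_d)$. The {\em space of foliations} $\Fol_d(\PP^n)$ is its open subscheme given by the forms whose zero set has codimension at least two. This zero set is the singular locus $\Sing(\F)$ of the corresponding foliation $\F$.

A point $P\in\Sing(\F)$ is a {\em Kupka point} when $d\omega(P)\neq0$, for a local generator $\omega$ of $\F$. This does not depend on the generator. The remaining singular points form a closed algebraic set $\NK(\F)$.

\begin{definition}
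The foliation $\F$ satisfies the {\em Kupka condition} when $\NK(\F)$ has codimension at least three in $\PP^n$.
\end{definition}

Conjecture 6.1 in \cite{Cos-L-P} states that such an $\F$ is a smooth point of $\Fol_d(\PP^n)$: it lies on a single irreducible component, whose dimension is that of the Zariski tangent space at $\F$.

\subsection{Kupka Points of a Logarithmic Foliation}
Consider irreducible and pairwise non-proportional homogeneous polynomials $f_0,f_1,\ldots,f_s$, with $s\geq1$, of degrees $d_0,d_1,\ldots,d_s$. We put
$$
f=f_0f_1\cdots f_s,\quad D_i=(f_i=0),\quad D=(f=0),\quad U=\PP^n\setminus D,
$$
and $D_i^\circ=D_i\setminus\Sing(D)$. Note that $D_i^\circ$ is connected. Let $\Lambda\subset\C^{s+1}$ be the hyperplane $\sum d_ir_i=0$. Each $r\in\Lambda$ defines a closed rational $1$-form
$$
\theta_r=\sum_{i=0}^s r_i\frac{df_i}{f_i}
$$
on $\PP^n$. Fix $\lambda\in\Lambda$ with all its entries non-zero, and write $\theta=\theta_\lambda$.

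\begin{definition}\label{def:log}
A {\em logarithmic foliation} is a foliation $\F$ given by a form $\omega=f\theta$ as above, whose zero set has codimension at least two. Its degree is $d=\sum d_i-2$.
\end{definition}

\begin{lemma}\label{lem:kupka}
We have $\Sing(\F)=\Sing(D)\cup\{P\in U;\ \theta(P)=0\}$. A singular point $P$ is a Kupka point if and only if it belongs to exactly two components $D_i,D_j$, they are smooth and transverse at $P$, and $\lambda_i\neq\lambda_j$.
\end{lemma}
\begin{proof}
In an affine chart we have
$$
\omega=\sum_i\lambda_i\frac{f}{f_i}df_i,\qquad
d\omega=df\wedge\theta=\sum_{i<j}(\lambda_j-\lambda_i)\frac{f}{f_if_j}\,df_i\wedge df_j .
$$
The first formula gives the singular locus. Take a singular point $P$. If $P\in U$, then $\theta(P)=0$, hence $d\omega(P)=0$. If $P$ lies on a single component $D_i$, then $f_i$ and $df_i$ vanish at $P$, and so does every term of the last sum. The same is true when $P$ lies on three or more components. If $P$ lies exactly on $D_i$ and $D_j$, only the term with indices $i,j$ can be non-zero.
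\end{proof}

Assume that $\F$ satisfies the Kupka condition, and put
$$
X=\PP^n\setminus\NK(\F).
$$
For $i\neq j$, the set $D_i\cap D_j$ is non-empty of codimension two, so it contains Kupka points. Hence {\em the residues $\lambda_i$ are pairwise distinct}. Locally, the holomorphic part of $\theta$ is exact and can be absorbed in an equation of a polar component. Thus, around each point of $X$ there are coordinates in which one of the following holds:
\begin{enumerate}
\item[(M0)] $D=\emptyset$ and $\theta=dx$.
\item[(M1)] $D=D_i=(x=0)$ and $\theta=\lambda_i\,dx/x$.
\item[(M2)] $D=D_i\cup D_j=(xy=0)$ and $\theta=\lambda_i\,dx/x+\lambda_j\,dy/y$, with $\lambda_i\neq\lambda_j$.
\end{enumerate}

\subsection{Resonant Foliations}\label{sub:resonant}
\begin{definition}
An index $i$ is {\em resonant} when $\lambda_j/\lambda_i$ is a negative integer for every $j\neq i$. The logarithmic foliation $\F$ is {\em resonant} when $s\geq2$ and there is a resonant index.
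\end{definition}

If $i$ is resonant, the quotients of the other residues are positive. Hence a resonant foliation has only one resonant index. We always take it to be $0$, and we normalize $\lambda_0=1$. Then $\lambda_j=-k_j$ for $j\geq 1$, where the $k_j$ are positive integers, and
\begin{equation}\label{eq:g}
\theta=\frac{dg}{g},\qquad g=\frac{f_0}{m},\qquad m=f_1^{k_1}f_2^{k_2}\cdots f_s^{k_s}.
\end{equation}

The vector space $V=\{r\in\Lambda;\ r_0=0\}$ has dimension $s-1$. Let
$$
\Sigma_s\subset V\times V
$$
be the subscheme of the pairs $(a,b)$ defined by the minors $a_ib_j-a_jb_i$. It is the scheme of $2\times(s-1)$ matrices of rank at most one, that is, the affine cone over the Segre variety $\PP^1\times\PP^{s-2}$. For $s\geq2$, it is reduced, irreducible and normal, of dimension $s$, and it has multiplicity $s-1$ at the origin (see \cite{Bru-V}). It is singular exactly when $s\geq3$.

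We can now state the main result.

\begin{theorem}\label{main}
Let $\F$ be a logarithmic foliation of degree $d$ on $\PP^n$, $n\geq 3$, with $s+1$ polar components. Assume that $\F$ satisfies the Kupka condition.
\begin{enumerate}[a)]
\item If $\F$ is not resonant, then it is a smooth point of $\Fol_d(\PP^n)$.
\item If $\F$ is resonant, then there is an isomorphism of analytic germs
$$
(\Fol_d(\PP^n),\F)\simeq(\C^N,\mathbf 0)\times(\Sigma_s,\mathbf 0),\qquad N=\sum_{i=0}^s\binom{n+d_i}{n}-s-2 .
$$
\end{enumerate}
In particular, $\F$ is a singular point of $\Fol_d(\PP^n)$ if and only if it is resonant and $s\geq3$.
\end{theorem}

\begin{remark}
These germs are reduced. Hence the statement remains true if we endow $\Fol_d(\PP^n)$ with its reduced structure.
\end{remark}

\section{First Order Deformations}\label{sec:first}
In Sections \ref{sec:first}, \ref{sec:second} and \ref{sec:proof} we fix a logarithmic foliation $\F$ satisfying the Kupka condition. Here we compute the tangent space of $\Fol_d(\PP^n)$ at $\F$.

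We say that a meromorphic $1$-form $\eta$ has {\em simple poles} when its product with a reduced local equation of $D$ is holomorphic. We say that it is {\em logarithmic} on an open set of $X$ when it is a section of $\Omega^1_X(\log D)$ there; such a form has simple poles. Let $\mathcal E=f^{-1}E_d$ be the space of $1$-forms on $\PP^n$ with simple poles. By Hartogs' theorem, a $1$-form with simple poles on $X$ belongs to $\mathcal E$.

Since $(f\eta)\wedge d(f\eta)=f^2\eta\wedge d\eta$, we may identify $E_d$ with $\mathcal E$. As $\theta$ is closed, the integrability of $\theta+\eta$ reads
\begin{equation}\label{eq:integrability}
\theta\wedge d\eta+\eta\wedge d\eta=0 .
\end{equation}
Thus, the Zariski tangent space of $\Fol_d(\PP^n)$ at $\F$ is
$$
\overline T=T/\C\theta,\qquad T=\{\eta\in\mathcal E;\ \theta\wedge d\eta=0\}.
$$

\subsection{Consequences of the Codimension}
We use two known results. Both apply because $\NK(\F)$ has codimension at least three.
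\begin{enumerate}[A)]
\item $H^1(X,\mathcal O_X)=0$, for the sheaf of holomorphic functions. Indeed, removing an analytic set of codimension at least three from a complex manifold does not change $H^1(\mathcal O)$, see \cite{Sch}.
\item {\em The group $\pi_1(U)$ is abelian.} Indeed, a general plane $\Pi$ is contained in $X$, and $\Pi\cap D$ is a nodal curve. We have $\pi_1(U)=\pi_1(\Pi\setminus D)$ by \cite{Ham-L}, and the complement of a nodal plane curve has abelian fundamental group by \cite{Ful,Del2}.
\end{enumerate}

\begin{lemma}\label{lem:gluing}
Let $\Gamma$ be a meromorphic $2$-form on $X$. Assume that, around each point, $\Gamma=\theta\wedge\xi$ for a $1$-form $\xi$ with simple poles. Then there is such a $\xi$ defined on the whole of $X$, and it is unique modulo $\C\theta$. If the local forms are logarithmic, so is the global one.
\end{lemma}
\begin{proof}
The zeros of $f\theta$ have codimension at least two. Hence two local solutions differ by $\xi_u-\xi_v=\varphi_{uv}\theta$, with $\varphi_{uv}$ holomorphic. By A), we can write $\varphi_{uv}=\varphi_u-\varphi_v$, and the forms $\xi_u-\varphi_u\theta$ glue together. The uniqueness holds because holomorphic functions on $X$ are constant.
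\end{proof}

\begin{lemma}\label{lem:logforms}
The logarithmic $1$-forms on $X$ are the forms $\theta_r$, with $r\in\Lambda$.
\end{lemma}
\begin{proof}
The residue along $D_i$ of a logarithmic form $\eta$ is a holomorphic function on $D_i\cap X$. The complement of this set in $D_i$ has codimension at least two, so the residue extends to the normalization of $D_i$ and it is a constant $r_i$. The residue theorem on a general line gives $r\in\Lambda$. Now $\eta-\theta_r$ extends to a holomorphic $1$-form on $\PP^n$, hence it is zero.
\end{proof}

\subsection{The Gelfand--Leray Derivative}
Take $\eta\in\mathcal E$. In a chart of type (M1), we define its {\em polar part} $p_i(\eta)$ as the pull-back of the holomorphic form $x\eta$ to $(x=0)$. Note that $p_i(\varphi\theta)=0$ for any holomorphic function $\varphi$.

\begin{remark}\label{rk:polar}
If all the polar parts of $\eta$ vanish, then $\eta$ is logarithmic on $X$. This is clear in the charts (M1). In a chart (M2), write
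$$
xy\,\eta=Adx+Bdy+\textstyle\sum C_\ell dz_\ell .
$$
Then $x$ divides $B$ and the $C_\ell$, while $y$ divides $A$ and the $C_\ell$, as required.
\end{remark}

\begin{proposition}\label{prop:division}
For each $\eta\in T$ there is $\xi\in T$, unique modulo $\C\theta$, such that $d\eta=\theta\wedge\xi$. Moreover, we have $p_i(\xi)=-p_i(\eta)/\lambda_i$ for all $i$.
\end{proposition}
\begin{proof}
Let $\zeta$ be a local vector field with $\theta(\zeta)=1$. Contracting $\theta\wedge d\eta=0$ with $\zeta$, we get $d\eta=\theta\wedge i_\zeta d\eta$. We have to control the poles.

In a chart (M0) we take $\zeta=\partial_x$, and $i_\zeta d\eta$ is holomorphic.

In a chart (M1) we take $\zeta=x\partial_x/\lambda_i$. Writing $\eta=\gamma/x$, we have
\begin{equation}\label{eq:M1}
\lambda_i\,x\, i_\zeta d\eta=-\gamma+\gamma(\partial_x)\,dx+x\,i_{\partial_x}d\gamma .
\end{equation}
Hence $i_\zeta d\eta$ has simple poles.

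In a chart (M2) we take
$$
\zeta=\frac{x\partial_x-y\partial_y}{\lambda_i-\lambda_j}.
$$
Write $\eta=\gamma/(xy)$ and $\sigma=dx/x+dy/y$. Since $\sigma(\zeta)=0$, we have
$$
xy\, i_\zeta d\eta=i_\zeta d\gamma+\gamma(\zeta)\,\sigma ,
$$
where $\gamma(\zeta)=xA+yB$ for some holomorphic functions $A,B$. The forms $x(\sigma-\theta/\lambda_j)$ and $y(\sigma-\theta/\lambda_i)$ are holomorphic. Therefore
$$
i_\zeta d\eta-\frac{1}{xy}\left(\frac{xA}{\lambda_j}+\frac{yB}{\lambda_i}\right)\theta
$$
is a local solution with simple poles.

Lemma \ref{lem:gluing} now gives $\xi\in\mathcal E$, unique modulo $\C\theta$. Differentiating $d\eta=\theta\wedge\xi$, we see that $\xi\in T$. The assertion on the polar parts follows from Equation \eqref{eq:M1}.
\end{proof}

The assignment $\eta\mapsto\xi$ induces an endomorphism $\nabla$ of $\overline T$. Let us put
$$
T_i=\{\eta\in\mathcal E;\ \lambda_i\,d\eta+\theta\wedge\eta=0\},\qquad i=0,1,\ldots,s .
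$$
We have $\C\theta\subset T_i\subset T$, and $T_i/\C\theta$ is the kernel of $\lambda_i\nabla+1$.

\begin{corollary}\label{cor:decomposition}
There is a direct sum decomposition
$$
\overline T=\{\theta_a;\ a\in V\}\oplus\bigoplus_{i=0}^sT_i/\C\theta .
$$
\end{corollary}
\begin{proof}
Let $K\subset\overline T$ be the subspace on which all the polar parts vanish. By Remark \ref{rk:polar} and Lemma \ref{lem:logforms}, it consists of the classes of the closed forms $\theta_r$. Hence $K\simeq\Lambda/\C\lambda\simeq V$ and $K\subset\ker\nabla$. By Proposition \ref{prop:division}, both $\ker \nabla$ and the image of $\prod_i(\lambda_i\nabla+1)$ are contained in $K$. We deduce that $K=\ker\nabla$ and
$$
\nabla\prod_{i=0}^s(\lambda_i\nabla+1)=0 .
$$
This polynomial has simple roots, since the $\lambda_i$ are pairwise distinct.
\end{proof}

\subsection{The Eigenspaces}
Fix an index $i$ and put $\mu_j=\lambda_j/\lambda_i$. Thus $\mu_i=1$, and $\mu_j\neq0,1$ for $j\neq i$. Consider the multivalued function
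$$
\Phi=\prod_{j=0}^sf_j^{\mu_j}
$$
on $U$. A form $\eta\in\mathcal E$ belongs to $T_i$ if and only if $\Phi\eta$ is closed. The index $i$ is resonant if and only if $f_i/\Phi$ is a polynomial.

Let $S_i$ be the space of homogeneous polynomials of degree $d_i$. For $h\in S_i$, we put
\begin{equation}\label{eq:delta}
\delta_i(h)=\lambda_i\,d\Big(\frac h{f_i}\Big)+\frac h{f_i}\,\theta=\lambda_i\,\Phi^{-1}d\Big(\Phi\frac h{f_i}\Big).
\end{equation}
The double poles cancel, hence $\delta_i(h)\in T_i$. In fact, $f\delta_i(h)$ is the derivative of $f\theta$ when $f_i$ moves in the direction $h$.

When $\F$ is resonant and $i=0$, we have $\Phi=g$. In this case $T_0$ also contains the forms $\theta_b/g=m\theta_b/f_0$, for $b\in V$. We are going to see that there is nothing else.

\begin{lemma}\label{lem:laurent}
Let $\varphi$ be a holomorphic function on $U$ such that $\eta=\Phi^{-1}d(\Phi\varphi)$ has simple poles. Then:
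\begin{enumerate}
\item $\varphi$ has at most a simple pole along $D_i^\circ$.
\item If $\mu_j$ is not a positive integer, then $\varphi$ is holomorphic along $D_j^\circ$.
\item If $\mu_j$ is an integer with $\mu_j\geq2$, then each local branch of $\Phi\varphi$ extends across $D_j^\circ$ and is locally constant on it. Where this constant is zero, $\varphi$ is holomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
Take coordinates $(y,\mathbf z)$ at a point of $D_j^\circ$ with $\theta=\lambda_j\,dy/y$. Then $\Phi$ is a constant multiple of $y^{\mu_j}$. If $\varphi=\sum_{q\in\mathbb Z}\varphi_q(\mathbf z)y^q$ is the Laurent expansion, we have
$$
y\eta=\sum_q(q+\mu_j)\varphi_q\,y^q\,dy+\sum_qy^{q+1}d\varphi_q .
$$
This form is holomorphic. Hence $\varphi_q=0$ when $q<0$ and $q\neq-\mu_j$, and $\varphi_q$ is constant when $q\leq-2$. The three statements follow.
\end{proof}

\begin{proposition}\label{prop:eigenspaces}
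If $\F$ is resonant and $i=0$, then $T_0=\delta_0(S_0)+\{\theta_b/g;\ b\in V\}$. In all other cases, we have $T_i=\delta_i(S_i)$.
\end{proposition}
\begin{proof}
Take $\eta\in T_i$. Let $J$ be the set of indices $j$ such that $\mu_j$ is an integer with $\mu_j\geq2$. We look for a primitive of $\Phi\eta$ of the form $P=\Phi\varphi$, with $\varphi$ single-valued on $U$, such that $P$ vanishes on $D_j^\circ$ for all $j\in J$. If it exists, Lemma \ref{lem:laurent} and Hartogs' theorem give $f_i\varphi\in S_i$, and hence $\eta\in\delta_i(S_i)$.

{\em First case: some $\mu_\ell$ is not an integer.} The group $\pi_1(U)$ acts on a multivalued primitive $P$ of $\Phi\eta$ by affine transformations, whose linear parts are the multipliers of $\Phi$. These transformations commute by B), and one of them is not a translation. Hence they have a common fixed point. After subtracting it from $P$, the function $\varphi=P/\Phi$ is single-valued.

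Take $j\in J$ and a Kupka point in $D_j\cap D_\ell$. There are coordinates at this point such that $\Phi=y^{\mu_j}w^{\mu_\ell}$. By Lemma \ref{lem:laurent}, the single-valued function $y^{\mu_j}\varphi$ restricts on $(y=0,\ w\neq 0)$ to $c\,w^{-\mu_\ell}$, for a constant $c$. This forces $c=0$. Since $D_j^\circ$ is connected, $P$ vanishes on all of it.

{\em Second case: all the $\mu_\ell$ are integers.} Now $\Phi\eta$ is a closed rational form, holomorphic on $U$. The forms $\theta_r$ represent all the classes in $H^1(U,\C)$. Hence
$$
\Phi\eta=dP+\theta_r,
$$
where $r\in\Lambda$ and $P$ is holomorphic on $U$. If $\mu_j>0$, the form $\Phi\eta$ is holomorphic along $D_j^\circ$; therefore $r_j=0$ and $P$ extends across $D_j^\circ$. In particular $r_i=0$.

Assume that $J\neq\emptyset$ and take $j\in J$. The form $\Phi\eta$ vanishes on $D_j^\circ$, so the restriction of $\theta_r$ to $D_j^\circ$ is exact. For $\ell\neq j$, we integrate it over a small loop around $D_\ell$, near a Kupka point of $D_j\cap D_\ell$, and we obtain $r_\ell=0$. Thus $r=0$, and $P$ is equal to a constant $c_j$ on $D_j^\circ$. If $j,j'\in J$, the function $P$ is holomorphic at the Kupka points of $D_j\cap D_{j'}$, hence $c_j=c_{j'}$. Subtracting this common constant, we get the desired primitive.

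Assume finally that $J=\emptyset$. Then the index $i$ is resonant. If $s=1$, the equality $r_i=0$ gives $r=0$ and we are done. If $s\geq 2$, then $\F$ is resonant, $i=0$ and $r\in V$. In this case $P$ is the desired primitive for the form $\eta-\theta_r/g\in T_0$.
\end{proof}

\subsection{The Tangent Space}
Put $N_i=\C f_i+\C f_i/\Phi$ when the index $i$ is resonant, and $N_i=\C f_i$ otherwise. Choose a complement $H_i$ of $N_i$ in $S_i$, and let $H=H_0\times H_1\times\cdots\times H_s$. When $\F$ is resonant, the dimension of $H$ is the number $N$ in Theorem \ref{main}.

\begin{corollary}\label{cor:tangent}
If $\F$ is not resonant, the map
$$
H\times V\to\overline T,\qquad (h,a)\mapsto\sum_{i=0}^s\delta_i(h_i)+\theta_a
$$
is an isomorphism. If $\F$ is resonant, the same holds for
$$
H\times V\times V\to\overline T,\qquad (h,a,b)\mapsto\sum_{i=0}^s\delta_i(h_i)+\theta_a+\theta_b/g .
$$
\end{corollary}
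\begin{proof}
By Corollary \ref{cor:decomposition} and Proposition \ref{prop:eigenspaces}, it is enough to find the relations in each $T_i/\C\theta$. Consider an equality $\delta_i(h)+\theta_b/\Phi=c\,\theta$, where $b=0$ unless $\F$ is resonant and $i=0$. By Equation \eqref{eq:delta}, it is equivalent to
$$
\lambda_i\,d\big(\Phi\,(h/f_i-c)\big)+\theta_b=0 .
$$
When $b$ may be non-zero, $\Phi$ is rational; then $\theta_b$ is exact on $U$ and $b=0$ as well. Thus the equality means that $b=0$ and $h=cf_i+c'f_i/\Phi$, for a constant $c'$. This holds for some $c,c'$ exactly when $h\in N_i$.
\end{proof}

\section{Second Order Obstructions}\label{sec:second}
In this Section \ref{sec:second} we assume that $\F$ is resonant, and we keep the notation of Equation \eqref{eq:g}.

\subsection{A Family of Forms}
For $(h,a,b)\in H\times V\times V$, put $\tilde f_i=f_i+h_i$. Define $\tilde m$, $\tilde g$, $\tilde\theta_a$ and $\tilde\theta_b$ by replacing each $f_i$ by $\tilde f_i$. We consider the form
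\begin{align*}
\Omega(h,a,b)&=\tilde m\,\tilde f_1\cdots\tilde f_s\,\big(d\tilde g+\tilde g\,\tilde\theta_a+\tilde\theta_b\big)\\
&=\tilde f_1\cdots\tilde f_s\Big(d\tilde f_0+\sum_{j=1}^s\big((a_j-k_j)\tilde f_0+b_j\tilde m\big)\frac{d\tilde f_j}{\tilde f_j}\Big).
\end{align*}
This defines a polynomial map $\Omega:H\times V\times V\to E_d$, with $\Omega(\mathbf 0)=f\theta$. The differential of $\Omega/f$ at the origin is the second map in Corollary \ref{cor:tangent}. A direct computation gives
\begin{equation}\label{eq:family}
\Omega\wedge d\Omega=(\tilde m\,\tilde f_1\cdots\tilde f_s)^2\sum_{1\leq i<j\leq s}(a_ib_j-a_jb_i)\;d\tilde g\wedge\frac{d\tilde f_i}{\tilde f_i}\wedge\frac{d\tilde f_j}{\tilde f_j}.
\end{equation}
Hence the coefficients of $\Omega\wedge d\Omega$ belong to the ideal of $H\times\Sigma_s$.

\begin{remark}\label{rk:logcomponent}
When $b=ca$, we have
$$
d\tilde g+\tilde g\,\tilde\theta_a+\tilde\theta_b=(\tilde g+c)\Big(\frac{d\tilde g}{\tilde g+c}+\tilde\theta_a\Big).
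$$
So the general integrable member of the family is logarithmic, with $\tilde f_0+c\tilde m$ in place of $f_0$. For $a=0$ we find closed forms with multiple poles, which are classical limits of logarithmic forms \cite{Cer-M}. The condition $\theta_a\wedge\theta_b=0$ is the flatness of a connection with values in the affine Lie algebra. In this sense, the cone $\Sigma_s$ is analogous to the quadratic singularities of representation spaces found by Goldman and Millson \cite{Gol-M}; we do not use their theory.
\end{remark}

\subsection{Independence of the Obstructions}
Let us show that the minors in Equation \eqref{eq:family} cannot be compensated by leaving the family. An element $c\in\bigwedge^2V$, with coordinates $c_{ij}$, defines a $2$-form on $\PP^n$ by
$$
\Theta_c=\sum_{1\leq i<j\leq s}c_{ij}\,\frac{df_i}{f_i}\wedge\frac{df_j}{f_j}.
$$

\begin{proposition}\label{prop:obstruction}
If $\theta\wedge\Theta_c/g=\theta\wedge d\eta$ for some $\eta\in\mathcal E$, then $c=0$.
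\end{proposition}
\begin{proof}
The function $g$ is a submersion on $U\cap X$. Let $W$ be its level set over $t\in\C^*$; it is a smooth quasi-projective variety. The hypothesis gives $\Theta_c|_W=t\,d\eta|_W$, so $\Theta_c|_W$ is exact.

The space $V$ is spanned by integer vectors. Hence $\Theta_c$ is a linear combination of forms $(du/u)\wedge(dv/v)$, where $u,v$ are invertible regular functions on $U$. Thus $\Theta_c|_W$ extends as a logarithmic form to any smooth projective compactification of $W$ with normal crossings boundary. Such global logarithmic forms inject in the de Rham cohomology of $W$, by \cite[Corollaires 3.2.13 and 3.2.14]{Del1}. We conclude that $\Theta_c|_W=0$ for every $t$, that is,
$$
\theta\wedge\Theta_c=0 .
$$

The form $\theta$ is a nowhere vanishing section of the vector bundle $\Omega^1_X(\log D)$. Hence $\Theta_c$ is locally the product of $\theta$ with a logarithmic $1$-form. By Lemmas \ref{lem:gluing} and \ref{lem:logforms}, we have $\Theta_c=\theta\wedge\theta_r$ for some $r\in\Lambda$. Let us compare the double residues at the Kupka points. Along $D_0\cap D_j$ we obtain $r_j-\lambda_jr_0=0$. Hence $r=r_0\lambda$ and $\Theta_c=0$. Along $D_i\cap D_j$ we now obtain $c_{ij}=0$.
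\end{proof}

\begin{corollary}\label{cor:cone}
Identify $\overline T$ with $H\times V\times V$ by Corollary \ref{cor:tangent}. The quadrics $a_ib_j-a_jb_i$ belong to the ideal of the tangent cone of $\Fol_d(\PP^n)$ at $\F$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:obstruction}, there is a linear form $L_{ij}$ on the space of rational $3$-forms such that
$$
L_{ij}(\theta\wedge d\eta)=0\quad(\eta\in\mathcal E),\qquad
L_{ij}(\theta\wedge\Theta_c/g)=c_{ij}\quad(c\in\textstyle\bigwedge^2V).
$$
Consider the quadratic form $q_{ij}(\eta)=L_{ij}(\eta\wedge d\eta)$ on $\mathcal E$. It depends only on the class of $\eta$ modulo $\C\theta$. Let $\mathcal E'$ be a complement of $\C\theta$ in $\mathcal E$. In the affine chart $\theta+\mathcal E'$ of $\PP(\mathcal E)$, Equation \eqref{eq:integrability} shows that $q_{ij}$ belongs to the ideal of $\Fol_d(\PP^n)$. Since it is homogeneous, its restriction to $\overline T$ belongs to the ideal of the tangent cone.

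It remains to compute this restriction. Write
$$
\Omega(th,ta,tb)/f=\theta+t\eta_1+t^2\eta_2+\cdots,
$$
so that $\eta_1$ represents the tangent vector $(h,a,b)$. The coefficient of $t^2$ in Equation \eqref{eq:family}, divided by $f^2$, gives
$$
\theta\wedge d\eta_2+\eta_1\wedge d\eta_1=\theta\wedge\theta_a\wedge\theta_b/g .
$$
Applying $L_{ij}$, we obtain $q_{ij}(\eta_1)=a_ib_j-a_jb_i$.
\end{proof}

\section{The Germ of the Space of Foliations}\label{sec:proof}
Here we prove Theorem \ref{main}. In both cases we exhibit a subspace of the germ $Z=(\Fol_d(\PP^n),\F)$, and we show that it is the whole germ by means of the following standard fact.

\begin{lemma}\label{lem:cones}
Let $Y\subset Z$ be a closed embedding of analytic germs, not necessarily reduced, with the same Zariski tangent space. Assume that the ideal of the tangent cone of $Y$ is contained in the ideal of the tangent cone of $Z$. Then $Y=Z$.
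\end{lemma}
\begin{proof}
By hypothesis, the surjection $\mathcal O_Z\to\mathcal O_Y$ induces an injective map between the associated graded rings. Hence its kernel is contained in all the powers of the maximal ideal, and it is zero by Krull's theorem.
\end{proof}

\subsection{The Non-Resonant Case}
Consider the map
$$
H\times V\to E_d,\qquad (h,a)\mapsto \tilde f_0\tilde f_1\cdots\tilde f_s\sum_{i=0}^s(\lambda_i+a_i)\frac{d\tilde f_i}{\tilde f_i},
$$
where $\tilde f_i=f_i+h_i$. Its values are integrable forms, so it induces a morphism from the smooth germ $Y=(H\times V,\mathbf 0)$ to $Z$. By Corollary \ref{cor:tangent}, this morphism is an isomorphism on the tangent spaces; in particular it is a closed embedding. The ideal of the tangent cone of $Y$ is zero, hence $Y=Z$ by Lemma \ref{lem:cones}. This proves a).

\subsection{The Resonant Case}
By Equation \eqref{eq:family}, the map $\Omega$ induces a morphism from $Y=(H\times\Sigma_s,\mathbf 0)$ to $Z$. The Zariski tangent space of $Y$ is $H\times V\times V$. By Corollary \ref{cor:tangent}, we have again a closed embedding that is an isomorphism on the tangent spaces. The ideal of the tangent cone of $Y$ is generated by the minors $a_ib_j-a_jb_i$. Corollary \ref{cor:cone} and Lemma \ref{lem:cones} give $Y=Z$. This proves b), and completes the proof of Theorem \ref{main}. \qed

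\section{Resonant Foliations. Examples}\label{sec:examples}
It remains to see that the singular case of Theorem \ref{main} does occur.

\subsection{Normal Crossings Poles}
The singular locus in the following lemma is well known, see \cite{Cuk-S-V}.

\begin{lemma}\label{lem:snc}
Assume that $D$ has simple normal crossings and that $\lambda\in\Lambda$ has non-zero, pairwise distinct entries. Then $f\theta$ defines a logarithmic foliation satisfying the Kupka condition.
\end{lemma}
\begin{proof}
As a section of $\Omega^1_{\PP^n}(\log D)$, the form $\theta$ has no zeros on $D$. Its zero set is then a projective subvariety of the affine variety $U$, hence it is finite. Thus $f\theta$ vanishes only on $\Sing(D)$ and on this finite set. By Lemma \ref{lem:kupka}, the set $\NK(\F)$ is the union of the finite set and of the triple intersections $D_i\cap D_j\cap D_\ell$.
\end{proof}

\begin{theorem}\label{thm:counterexamples}
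Let $n\geq3$, $s\geq3$ and $d\geq s(s+3)/2-2$. There is a foliation $\F\in\Fol_d(\PP^n)$ satisfying the Kupka condition such that $\Fol_d(\PP^n)$ has multiplicity $s-1$ at $\F$, and
$$
\dim T_\F\Fol_d(\PP^n)-\dim_\F\Fol_d(\PP^n)=s-2 .
$$
In particular, Conjecture 6.1 in \cite{Cos-L-P} is false for all $n\geq3$ and $d\geq7$.
\end{theorem}
\begin{proof}
Put $d_0=d+2-s$; then $d_0\geq s(s+1)/2$. Take $k_j=j$ for $1\leq j<s$, and choose $k_s\geq s$ such that $\sum k_j=d_0$. Let $f_1,\ldots,f_s$ be general linear forms and let $f_0$ be a general polynomial of degree $d_0$. By Lemma \ref{lem:snc}, the residues $(1,-k_1,\ldots,-k_s)$ define a resonant foliation of degree $d$ satisfying the Kupka condition. We apply Theorem \ref{main}, recalling that $\Sigma_s$ has dimension $s$, embedding dimension $2s-2$ and multiplicity $s-1$.
\end{proof}

For $s\geq4$ these germs are not even complete intersections, since $\Sigma_s$ has codimension $s-2$ and its ideal needs $\binom{s-1}{2}$ generators.

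\subsection{An Example of Degree Seven}
Let us return to the foliation $\F$ on $\PP^3$ given by $\theta=dg/g$, where
$$
g=\frac{f_0}{x_1x_2^2x_3^3},\qquad f_0=x_0^6+x_1^6+x_2^6+x_3^6 .
$$
The residues are $(1,-1,-2,-3)$ and the polar divisor has simple normal crossings, so $\NK(\F)$ is finite. By Theorem \ref{main}, we have
$$
(\Fol_7(\PP^3),\F)\simeq(\C^{91},\mathbf 0)\times\big(\{a_1b_2=a_2b_1\}\subset\C^4,\mathbf 0\big).
$$

The fact that $\F$ is a singular point of the scheme can be checked directly. Put
$$
\alpha=\frac{dx_1}{x_1}-\frac{dx_3}{x_3},\qquad \beta=\frac{dx_2}{x_2}-\frac{dx_3}{x_3},\qquad\eta=\alpha+\beta/g .
$$
We have $f\eta\in E_7$ and $d\eta=-\theta\wedge\beta/g$. Hence $\theta+t\eta$ is integrable modulo $t^2$. If $\F$ were a smooth point, there would be $\eta_2$, with $f\eta_2\in E_7$, such that $\theta+t\eta+t^2\eta_2$ is integrable modulo $t^3$. Since $\eta\wedge d\eta=\theta\wedge\alpha\wedge\beta/g$, this means that
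$$
dg\wedge\big(d(g\eta_2)+\alpha\wedge\beta\big)=0 .
$$
The form $g\eta_2$ is holomorphic outside $x_1x_2x_3=0$. Hence $\alpha\wedge\beta$ would be exact on the surface $(f_0=0,\ x_1x_2x_3\neq0)$. But $x_1/x_3$ and $x_2/x_3$ are local coordinates of $(f_0=0)$ at any of its points with $x_1=x_2=0$, and the integral of $\alpha\wedge\beta$ over a small torus around such a point is $(2\pi\sqrt{-1})^2$. This is a contradiction.

\subsection{What Remains of the Conjecture}
All the germs in Theorem \ref{main} are irreducible: by Remark \ref{rk:logcomponent}, our examples are singular points of a single logarithmic component. Moreover, they all have a rational first integral. We do not know whether a foliation satisfying the Kupka condition can lie on two irreducible components, nor whether the conjecture holds for foliations without a rational first integral. Theorem \ref{main} settles both questions only for the logarithmic foliations of Definition \ref{def:log}.

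\end{document}
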